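\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{mainquestion}{Question}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem*{THA}{Theorem~\ref{thm:structure}}
\newtheorem*{THB}{Theorem~\ref{thm:factor}}
\newtheorem*{THC}{Theorem~\ref{thm:markov}}
\newtheorem*{THD}{Theorem~\ref{thm:iso}}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\torus}{\mathbb{T}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Gcal}{\mathcal{G}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\Tcal}{\mathcal{T}}
\newcommand{\Xcal}{\mathcal{X}}
\newcommand{\Tile}{\textsc{Tile}}
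\newcommand{\eps}{\varepsilon}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\defn}[1]{\textbf{#1}}

\begin{document}

\title[Metallic mean Wang tiles without substitutions]
{Metallic mean Wang tiles without substitutions:\\ the dynamics from the carry of an addition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 52C23; Secondary 37B51, 37B05}

\begin{abstract}
Labb\'e proved that the $n$-th metallic mean Wang shift $\Omega_n$ is the coding of a
$\Z^2$-rotation of the torus by a polygonal Markov partition, and that averages of tile
labels define an almost one-to-one factor map $\Omega_n\to\torus^2$. His proof relies on
the minimality of $\Omega_n$, obtained in an earlier article from a two-dimensional
substitution. We give a short, self-contained proof that uses no substitution. The labels
of any valid configuration integrate to four integer sequences. The matching rules make
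these sequences additive up to a carry equal to $0$ or $1$, which forces them to be floors
of affine functions. This describes every valid configuration, and the dynamical
statements, including minimality and aperiodicity, follow. We also correct the list of
fiber cardinalities of the factor map: for $n\geq2$, some fibers have exactly four elements.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A Wang tile is a unit square with a label on each edge. A finite set of Wang tiles is
aperiodic if its translates can tile the plane with matching labels, but never
periodically. Such sets have been known since Berger \cite{Ber66}. To understand one of
them, it is not enough to construct some tilings: one must also show that the matching
rules allow no others. This is usually done by grouping the tiles into larger tiles that
obey the same rules.

\subsection*{The metallic mean family}
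For each $n\geq1$, Labb\'e \cite{Lab25a} introduced a set $\Tcal_n$ of $(n+3)^2$ Wang
tiles related to the positive root $\beta$ of $x^2-nx-1$. The set $\Tcal_1$ is Ammann's
set of 16 tiles \cite[\S11.1]{GS87}. In \cite{Lab25b}, he showed that the space $\Omega_n$
of valid configurations is the symbolic coding of a rotation of $\torus^2$.

The proof there first checks that codings are valid configurations. The converse is deduced
from the minimality of $\Omega_n$, which is the final result of \cite{Lab25a}. That result
requires a substitution on $(n+3)^2$ letters, a desubstitution into a larger tile set, the
elimination of the additional tiles, and a study of small patterns, done by computer when
$n=1$. General results from \cite{Lab21} then give the properties of the factor map.

\subsection*{Arithmetic proofs of non-periodicity}
Kari \cite{Kar96} showed that equations between labels can rule out periodic tilings.
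Recently, Kari, Labb\'e and Mostert \cite{KLM26} found a short argument of this kind for
the metallic mean tiles, based on quadratic equations for the densities of stripes. It
concerns periods and densities. To our knowledge, the route through \cite{Lab25a} has
remained the only way to identify all valid configurations.

In another direction, Akiyama, Hamada and Ito \cite{AHI25,AHI26} classified
\emph{Sturmian lattices}, the triples of sequences with $|a(i)+b(j)+c(k)|=\frac12$ whenever
$i+j+k=0$. They met these in tilings by the Turtle monotile, and combined them with density
arguments to build new aperiodic tile sets.

\subsection*{This article}
We determine all valid configurations directly from the matching rules, in three steps.
\begin{enumerate}[(1)]
\item Every valid configuration is described by four sequences $X,Y,P,Q\colon\Z\to\Z$.
\item The labels have a middle entry equal to $0$ or $1$. Along the vertical stripes, this reads
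\[
P(m+j)-A(m)-Y(j)\in\{0,1\}\qquad\text{for all }m,j\in\Z,
\]
where $A$ records the positions of the jumps of $X$. The carry
$\floor{u+v}-\floor{u}-\floor{v}$ of an addition has the same form, and a short lemma
shows that there is essentially no other solution.
\item The horizontal stripes give a second such relation. Together, the two relations force
the slope $\beta^{-1}$ and leave two real parameters, the coordinates on the torus.
\end{enumerate}
We recover Theorems A--F of \cite{Lab25b}, with a correction to Theorem F(ii), as well as
the minimality proved in \cite{Lab25a}. We use no result from these articles, and we do not
discuss self-similarity. Beyond elementary topology and measure theory, we need only the
equidistribution of irrational rotations.

Several ingredients have earlier sources. The tiles and the formula for the codings are
Labb\'e's. The four sequences play the role of Ammann bars \cite[\S10.6]{GS87}. The
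relation in step (2) is a Sturmian lattice, and for irrational slopes
Lemma~\ref{lem:carry} is a form of \cite[Theorem~1]{AHI25}. We give a direct proof, which
starts with an argument of Hyers \cite{Hye41} and avoids the theory of balanced words. The
computation of the slope is a density argument in the spirit of \cite{AHI25,KLM26}. The
final deductions are standard for almost one-to-one extensions; compare
\cite{Rob96,Lab21}. Our contribution is the reduction of the metallic mean matching rules
to two coupled carry relations.

\subsection*{Structure of the article}
Section~\ref{sec:statements} states the results. Section~\ref{sec:prelim} contains the
preliminaries and the lemma on carries. Section~\ref{sec:tiles} lists the tiles and checks
that codings are valid. Sections~\ref{sec:heights} and~\ref{sec:structure} form the core of
the article and prove Theorem~\ref{thm:structure}. Theorem~\ref{thm:factor} is deduced in
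Section~\ref{sec:factor}, and Theorems~\ref{thm:markov} and~\ref{thm:iso} in
Section~\ref{sec:iso}. Section~\ref{sec:open} raises two questions.

\section{Statements of the main results}\label{sec:statements}

Throughout, $n\geq1$ is an integer, $\beta$ is the positive root of $x^2-nx-1$, and
$\alpha=\beta^{-1}=\beta-n$. The number $\alpha$ is irrational and lies in $(0,1)$.

\subsection*{The chip and the codings}
We write a tile as the tuple $(r,t,\ell,b)$ of its right, top, left and bottom labels.
Labels belong to
\[
V_n=\{(v_0,v_1,v_2)\in\Z^3: 0\leq v_0\leq v_1\leq 1,\ v_1\leq v_2\leq n+1\}.
\]
For $u,v\in V_n$, let $\theta_n(u,v)=(u_0,s_1,s_2)$, where
\[
s_1=\begin{cases}v_2-n&\text{if }u_0=0,\\ 1&\text{if }u_0=1,\end{cases}
\qquad
s_2=\begin{cases}v_1+u_0&\text{if }v_0=0,\\ u_2+1&\text{if }v_0=1.\end{cases}
\]
The instances of Labb\'e's \defn{computer chip} form the tile set
\[
\Ccal_n=\{(r,t,\ell,b)\in V_n^4: r=\theta_n(\ell,b),\ t=\theta_n(b,\ell)\}.
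\]
The metallic mean tile set $\Tcal_n$ is obtained from $\Ccal_n$ by removing $2n+4$ tiles,
listed in Section~\ref{sec:tiles}. The spaces of valid configurations over $\Tcal_n$ and
$\Ccal_n$ are denoted by $\Omega_n$ and $\Omega_{\Ccal_n}$.

For $x,y\in[0,1)$, put
\[
\Lambda_n(x,y)=\bigl(\floor{y+1-\alpha},\ \floor{\alpha x+y+1-\alpha},\ \floor{\beta x+y+1-\alpha}\bigr).
\]
For $z=(x,y)$ in $\R^2$ or in $\torus^2=\R^2/\Z^2$, and with $\{\cdot\}$ the fractional part, put
\[
\Tile_n(z)=\bigl(\Lambda_n(\{x\},\{y\}),\ \Lambda_n(\{y\},\{x\}),\
\Lambda_n(\{x-\alpha\},\{y\}),\ \Lambda_n(\{y-\alpha\},\{x\})\bigr).
\]
The \defn{coding} of $z$ is the configuration $c_z\colon k\mapsto\Tile_n(z+\alpha k)$, $k\in\Z^2$.

\subsection*{All valid configurations}
Four linear forms on $\R^2$ govern the codings:
\begin{equation}\label{eq:forms}
x,\qquad y,\qquad \beta x+y,\qquad x+\beta y.
\end{equation}
A vector $v\in\R^2$ is \defn{admissible} if none of them vanishes at $v$.

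\newcommand\StatementA{Every coding $c_z$ belongs to $\Omega_n$. For every $z\in\R^2$ and
every admissible $v$, the limit $c_{z,v}=\lim_{\eps\to0^+}c_{z+\eps v}$ exists, and
\[
\Omega_{\Ccal_n}=\Omega_n=\{c_{z,v}: z\in\R^2,\ v\text{ admissible}\}.
\]}
\begin{maintheorem}\label{thm:structure}\StatementA\end{maintheorem}

This contains Theorems A and C of \cite{Lab25b}. The next three statements correspond to
its Theorems D, E and F. Its Theorem B is Remark~\ref{rem:equation} below.

\subsection*{The factor map}
Let $\Z^2$ act on $\torus^2$ by $R_n^k(z)=z+\beta k=z+\alpha k$. Given a configuration $w$,
we write $r(i,j)$ and $t(i,j)$ for the right and top labels of the tile $w(i,j)$.

\newcommand\StatementB{For every $w\in\Omega_n$, the limit
\[
\Phi_n(w)=\lim_{N\to\infty}\frac1{2N+1}\sum_{i=-N}^{N}
\left(\frac{r_2(0,i)-r_1(0,i)}{n},\ \frac{t_2(i,0)-t_1(i,0)}{n}\right)
\]
exists. The resulting map $\Phi_n\colon\Omega_n\to\torus^2$ is continuous and onto, and
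$\Phi_n\circ\sigma^k=R_n^k\circ\Phi_n$ for all $k\in\Z^2$. Moreover, $\Omega_n$ is
aperiodic and minimal.}
\begin{maintheorem}\label{thm:factor}\StatementB\end{maintheorem}

\subsection*{The Markov partition}
For $\tau\in\Tcal_n$, let $U_\tau\subset\torus^2$ be the interior of the polygonal set
$\Tile_n^{-1}(\tau)$, and let $\Pcal_n=\{U_\tau\}_{\tau\in\Tcal_n}$. For
$w\colon\Z^2\to\Tcal_n$, put
\[
D_m(w)=\bigcap_{\|k\|\leq m}R_n^{-k}(U_{w(k)}).
\]
The symbolic dynamical system $\Xcal_{\Pcal_n,R_n}$ consists of the $w$ such that
$D_m(w)\neq\varnothing$ for all $m$. As in \cite{Lab21,Lab25b}, we call $\Pcal_n$ a
\defn{Markov partition} if the disjoint open sets $U_\tau$ have dense union,
$\Xcal_{\Pcal_n,R_n}$ is a subshift of finite type, and $\bigcap_m\overline{D_m(w)}$ is a
single point for each $w\in\Xcal_{\Pcal_n,R_n}$.

\newcommand\StatementC{We have $\Omega_n=\Xcal_{\Pcal_n,R_n}$, and $\Pcal_n$ is a Markov
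partition for $R_n$.}
\begin{maintheorem}\label{thm:markov}\StatementC\end{maintheorem}

\subsection*{The maximal equicontinuous factor and the isomorphism}
Let $\lambda$ be the Haar probability measure on $\torus^2$.

\newcommand\StatementD{The following hold.
\begin{enumerate}[\rm(i)]
\item The map $\Phi_n$ realizes $(\torus^2,R_n)$ as the maximal equicontinuous factor of
$(\Omega_n,\sigma)$.
\item The map $\Phi_n$ is almost one-to-one. Its set of fiber cardinalities is $\{1,2,8\}$
if $n=1$, and $\{1,2,4,8\}$ if $n\geq2$.
\item There is a unique shift-invariant probability measure $\nu$ on $\Omega_n$.
\item The map $\Phi_n$ is an isomorphism (mod $0$) from $(\Omega_n,\sigma,\nu)$ to
$(\torus^2,R_n,\lambda)$.
\end{enumerate}}
\begin{maintheorem}\label{thm:iso}\StatementD\end{maintheorem}

In \cite[Theorem~F(ii)]{Lab25b}, the set of fiber cardinalities is given as $\{1,2,8\}$ for
every $n$. Remark~\ref{rem:four} explains where the missing fibers lie.

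\section{Preliminaries on Wang shifts and mechanical sequences}\label{sec:prelim}

\subsection{Wang shifts and dynamical systems}
A map $w$ from $\Z^2$ to a finite set of tiles is a \defn{valid configuration} if
neighboring tiles carry the same label on their common edge. Valid configurations form a
subshift of finite type. It is compact in the product topology, and $\Z^2$ acts on it by
$(\sigma^kw)(m)=w(m+k)$. It is \defn{aperiodic} if it is nonempty and the action is free,
and \defn{minimal} if it has no nonempty proper closed invariant subset.

A \defn{factor map} is a continuous equivariant surjection. It is \defn{almost one-to-one}
if the points with a single preimage form a dense $G_\delta$ set. A factor map onto an
equicontinuous system is the \defn{maximal equicontinuous factor} if every other such map
factors through it.

We use Weyl's theorem \cite[Chapter~1]{KN74}: for irrational $\gamma$ and real $a$, the
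sequence $(\{a+\gamma k\})_{k\geq0}$ is uniformly distributed in $[0,1)$. It follows that
all orbits of $R_n$ are dense and that $\lambda$ is its only invariant probability measure.

\subsection{Mechanical sequences}
We call $f\colon\Z\to\Z$ \defn{mechanical}, with \defn{slope} $\gamma$ and
\defn{intercept} $a$, if
\[
0\leq\gamma k+a-f(k)\leq1\qquad\text{for all }k\in\Z.
\]
Suppose that $\gamma$ is irrational. Then $\gamma k+a$ is an integer for at most one $k$,
and $f(k)=\floor{\gamma k+a}$ for all other $k$. Since $\gamma\Z$ is dense modulo $1$, the
intercept is determined by $f$:
\begin{equation}\label{eq:intercept}
a=\sup_k\,(f(k)-\gamma k)=1+\inf_k\,(f(k)-\gamma k).
\end{equation}

\begin{lemma}[Carries]\label{lem:carry}
Let $f,g,h\colon\Z\to\Z$ satisfy $h(k+m)-f(k)-g(m)\in\{0,1\}$ for all $k,m\in\Z$. Then
$f$, $g$ and $h$ are mechanical with a common slope and with intercepts $a$, $b$ and $a+b$,
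for some $a,b\in\R$.
\end{lemma}

\begin{proof}
Taking $m=0$ or $k=0$ shows that $h-f$ and $h-g$ are bounded. Hence
$|h(k+m)-h(k)-h(m)|\leq C$ for some $C$. Consecutive terms of the sequence
$(2^{-s}h(2^sk))_{s\geq0}$ then differ by at most $2^{-s-1}C$. Its limit is within $C$ of
$h(k)$ and is additive in $k$, so it has the form $\gamma k$.

The functions $F(k)=\gamma k-f(k)$, $G(k)=\gamma k-g(k)$ and $H(k)=\gamma k-h(k)$ are
therefore bounded, and
\[
H(k+m)\leq F(k)+G(m)\leq H(k+m)+1.
\]
Put $a=\sup G-\sup H$ and $b=\inf F-\inf H$. Taking the supremum over $m$ gives
$0\leq F+a\leq1$. Taking the infimum over $k$ gives $0\leq G+b\leq1$. Finally,
\[
\inf H+a+b=\inf F+a\geq0,\qquad \sup H+a+b=\sup G+b\leq1.\qedhere
\]
\end{proof}

\section{The tiles and the valid tilings given by codings}\label{sec:tiles}

The \defn{mirror image} of a tile $\tau=(r,t,\ell,b)$ is $\widehat\tau=(t,r,b,\ell)$. That
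of a configuration $w$ is $(i,j)\mapsto\widehat{w(j,i)}$. A tile in $V_n^4$ belongs to
$\Ccal_n$ if and only if both the tile and its mirror image satisfy
\begin{equation}\label{eq:chip}
t_0=b_0\qquad\text{and}\qquad
\begin{cases}
r_2=\ell_2+1&\text{if }b_0=1,\\
\ell_2=t_1+n\ \text{ and }\ r_2=b_1+\ell_0&\text{if }b_0=0.
\end{cases}
\end{equation}
Indeed, this is the definition of $\theta_n$, except for the rule that a label with first
entry $1$ has middle entry $1$, which holds throughout $V_n$.

Taking $(\ell_0,b_0)=(1,1)$, $(0,1)$ and $(0,0)$ in turn, we find that $\Ccal_n$ consists
of the following tiles and their mirror images, where $p,q,p',q'\in\{0,1\}$.
\[
\begin{array}{l|cccc|l}
 & r&t&\ell&b&\\ \hline
\text{white}&(1,1,i+1)&(1,1,j+1)&(1,1,i)&(1,1,j)&1\leq i,j\leq n\\
\text{stripe}&(0,q,i+1)&(1,1,p+1)&(0,p,i)&(1,1,n+q)&p\leq i\leq n\\
\text{junction}&(0,p,q)&(0,p',q')&(0,q',n+p')&(0,q,n+p)&p\leq q,\ p'\leq q'
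\end{array}
\]
This is the extended tile set of \cite{Lab25a}. By definition, $\Tcal_n$ is what remains
after removing the following tiles and their mirror images:
\begin{enumerate}[(a)]
\item the stripe tile with $(p,q,i)=(0,0,n)$, for which $r_2-r_1=n+1$;
\item the $n$ stripe tiles with $(p,q)=(1,0)$, called antigreen, for which $r_1=0$ and $t_2=2$;
\item the junction tile with $(p,q,p',q')=(0,0,1,1)$, for which $r_2=0$ and $t_1=1$.
\end{enumerate}

\begin{lemma}\label{lem:codings}
For every $z\in\R^2$, we have $c_z\in\Omega_n$.
\end{lemma}

\begin{proof}
Adjacent labels of $c_z$ agree by construction. It remains to show that
$\Tile_n(x,y)\in\Tcal_n$ for $x,y\in[0,1)$. The three arguments of the floors in
$\Lambda_n$ are positive and nondecreasing, the second is less than $2$, and the third is
less than $n+2$. So all labels are in $V_n$. Exchanging $x$ and $y$ gives the mirror image.
It therefore suffices to check \eqref{eq:chip} and to exclude (a), (b) and (c).

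Put $x'=\{x-\alpha\}$ and $y'=\{y-\alpha\}$, so that
\[
r=\Lambda_n(x,y),\quad t=\Lambda_n(y,x),\quad \ell=\Lambda_n(x',y),\quad b=\Lambda_n(y',x).
\]
We have $t_0=b_0=\floor{x+1-\alpha}$. If $b_0=1$, then $\beta x'=\beta x-1$, so
$r_2=\ell_2+1$. Suppose that $b_0=0$, that is, $x<\alpha$. For $u\in[0,1)$,
\[
\floor{\alpha u+x+1-\alpha}=\floor{\beta x+u},
\]
because both sides lie in $\{0,1\}$ and equal $1$ exactly when $\beta x+u\geq1$. Thus
$t_1=\floor{\beta x+y}$ and $b_1=\floor{\beta x+y'}$. Now $\beta x'=\beta x+n+\alpha-1$
gives $\ell_2=t_1+n$, and $y+1-\alpha=y'+\ell_0$ gives $r_2=b_1+\ell_0$.

The arguments of $r_2$ and $r_1$ differ by $nx<n$, so $r_2-r_1\leq n$, which excludes (a).
If $r_1=0$, then $x+\beta y<1$, so $t_2\leq1$, which excludes (b). If $r_2=0$, then
$x+\alpha y<\alpha^2<\alpha$, so $t_1=0$, which excludes (c).
\end{proof}

\begin{remark}\label{rem:equation}\rm
By \eqref{eq:chip}, every tile in $\Ccal_n$ satisfies
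\[
r_2-\ell_2+t_1-b_1-nb_0=b_0+\ell_0-b_0\ell_0-n.
\]
The right side is unchanged under the mirror, hence so is the left side. This gives
\[
(t_2-t_1)+(\ell_2-\ell_1)-n\ell_0=(b_2-b_1)+(r_2-r_1)-nb_0,
\]
which, together with $r_0=\ell_0$ and $t_0=b_0$, is Theorem B of \cite{Lab25b}. We shall
not need it.
\end{remark}

\section{Height functions}\label{sec:heights}

We say that $X,Y,P,Q\colon\Z\to\Z$ are \defn{heights} of $w\in\Omega_{\Ccal_n}$ if, for all
$i,j\in\Z$,
\begin{equation}\label{eq:heights}
\begin{aligned}
t_0(i,j)&=1-X(i)+X(i-1),\quad& r_2(i,j)&=P(j-1-X(i))+i+1-nX(i)-Y(j),\\
r_0(i,j)&=1-Y(j)+Y(j-1),& t_2(i,j)&=Q(i-1-Y(j))+j+1-nY(j)-X(i).
\end{aligned}
\end{equation}
The mirror image of $w$ then has heights $Y,X,Q,P$. These formulas are modeled on the
codings. Substituting $\beta\alpha=1$ and $\beta=n+\alpha$ in the definition of $\Lambda_n$
shows that $c_{(x,y)}$ has the heights
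\begin{equation}\label{eq:model}
\begin{aligned}
X(k)&=\floor{x+\alpha k},\qquad& P(k)&=\floor{\beta x+y+\alpha k},\\
Y(k)&=\floor{y+\alpha k},& Q(k)&=\floor{x+\beta y+\alpha k}.
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:heights}
Every $w\in\Omega_{\Ccal_n}$ has heights. The integers $X(0)$ and $Y(0)$ can be chosen
freely, and the heights are then unique. Moreover,
\begin{equation}\label{eq:middle}
\begin{aligned}
t_1(i,j)&=P(j-X(i))+i-nX(i)-Y(j)&&\text{if }X(i)>X(i-1),\\
r_1(i,j)&=Q(i-Y(j))+j-nY(j)-X(i)&&\text{if }Y(j)>Y(j-1),
\end{aligned}
\end{equation}
and the remaining middle entries equal $1$.
\end{lemma}

\begin{proof}
By \eqref{eq:chip}, the entry $t_0$ is constant along columns, and by symmetry $r_0$ is
constant along rows. This defines $X$ and $Y$ up to additive constants, with increments in
$\{0,1\}$. Put
\[
p(i,j)=r_2(i,j)-i-1+nX(i)+Y(j).
\]
If $X(i)=X(i-1)$, then $r_2(i,j)=r_2(i-1,j)+1$, so $p(i,j)=p(i-1,j)$. If $X(i)=X(i-1)+1$,
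then \eqref{eq:chip} at the positions $(i,j)$ and $(i,j-1)$ gives
\[
r_2(i,j)=t_1(i,j-1)+r_0(i,j)=r_2(i-1,j-1)-n+1-Y(j)+Y(j-1),
\]
so $p(i,j)=p(i-1,j-1)$. Hence $p(i,k+1+X(i))$ does not depend on $i$, and its value is the
required $P(k)$.

Finally, $t_1(i,j)=r_2(i-1,j)-n$ if $t_0(i,j)=0$, which is the first line of
\eqref{eq:middle}, and $t_1(i,j)=1$ otherwise. The mirror image gives $Q$ and the formula
for $r_1$.
\end{proof}

In particular, each tile of $w$ is computed from finitely many values of the heights. If
the heights of a sequence of configurations converge pointwise, then the configurations
converge, and their limit has the limiting heights.

The next proposition shows that arbitrary heights look like \eqref{eq:model}.

\begin{proposition}\label{prop:rigid}
Let $X,Y,P,Q$ be heights of $w\in\Omega_{\Ccal_n}$. There is a unique $z=(x,y)\in\R^2$ such
that they are mechanical with slope $\alpha$ and intercepts $x$, $y$, $\beta x+y$ and
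$x+\beta y$, respectively.
\end{proposition}

\begin{proof}
As long as $X$ is constant, $r_2$ increases by $1$ at each step along a row. Since $r_2$ is
bounded, $X$ is constant on no infinite interval, so $X$ maps $\Z$ onto $\Z$. Let $I(m)$ be
the least $i$ with $X(i)=m$, and put $A(m)=-I(-m)-nm$. In the column $i=I(-m)$,
Equation~\eqref{eq:middle} becomes
\begin{equation}\label{eq:carry}
P(m+j)-A(m)-Y(j)=t_1(i,j)\in\{0,1\}\qquad\text{for all }m,j\in\Z.
\end{equation}
By Lemma~\ref{lem:carry}, the sequences $A$, $Y$ and $P$ are mechanical with a common slope
$\gamma$ and intercepts $a$, $y$ and $a+y$. The same argument for the mirror image shows
that $X$ is mechanical, say with slope $\gamma'$ and intercept $x$.

\emph{The slope.} We have $I(m)=nm-A(-m)=(n+\gamma)m+O(1)$ and $X(I(m))=m$. Thus
$\gamma'(n+\gamma)=1$, and by symmetry $\gamma(n+\gamma')=1$. Subtracting gives
$\gamma=\gamma'$. Since $Y$ is nondecreasing, $\gamma$ is the nonnegative solution of
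$\gamma(n+\gamma)=1$, which is $\alpha$.

\emph{The intercepts.} For $i=I(m)$, we have $X(i)=m$ and $X(i-1)=m-1$, so
$x+\alpha(i-1)\leq m\leq x+\alpha i$. Multiplying by $\beta$ and substituting
$i=nm-A(-m)$ gives
\[
0\leq \beta x-\alpha m-A(-m)\leq1.
\]
So $A$ has intercept $\beta x$. Intercepts are unique by \eqref{eq:intercept}, hence
$a=\beta x$ and $P$ has intercept $\beta x+y$. By symmetry, $Q$ has intercept $x+\beta y$.
\end{proof}

Adding integers to $X$ and $Y$ adds the same integers to $x$ and $y$. Hence
\[
\pi(w)=z\bmod\Z^2
\]
depends only on $w$. Shifting $w$ shifts the arguments of $X$ and $Y$, so
\begin{equation}\label{eq:equivariant}
\pi(\sigma^kw)=\pi(w)+\alpha k=R_n^k(\pi(w))\qquad\text{for all }k\in\Z^2.
\end{equation}

\section{Every valid configuration is a limit of codings}\label{sec:structure}

It remains to examine the places where the argument of a floor in \eqref{eq:model} is an
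integer. Let $\Gamma=\Z+\alpha\Z$, a ring that contains both $\alpha$ and
$\beta=\alpha^{-1}$. A form $L$ in \eqref{eq:forms} is \defn{singular} at $z$ if
$L(z)\in\Gamma$. Because $\beta$ is a unit of $\Gamma$, we have:
\begin{equation}\label{eq:singular}
\text{if two forms are singular and one of them is $x$ or $y$, then $z\in\Gamma^2$.}
\end{equation}
At a point of $\Gamma^2$, all four forms are singular.

A mechanical sequence of slope $\alpha$ and intercept $L(z)$ equals
$\floor{L(z)+\alpha k}$ if $L$ is not singular. If $L$ is singular, there are two such
sequences. At the unique $k$ for which $L(z)+\alpha k$ is an integer, the value is either
this integer or one less. We say that the \defn{sign} of the sequence is $+$ or $-$
accordingly.

\begin{THA}\StatementA\end{THA}

\begin{proof}
The first assertion is Lemma~\ref{lem:codings}. As $\eps\to0^+$, the heights
\eqref{eq:model} of $c_{z+\eps v}$ converge pointwise to mechanical sequences with
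intercepts $L(z)$, and the sign attached to a singular form $L$ is the sign of $L(v)$. So
$c_{z,v}$ exists and has these heights. It lies in the closed set
$\Omega_n\subseteq\Omega_{\Ccal_n}$.

Conversely, let $w\in\Omega_{\Ccal_n}$, with heights $X,Y,P,Q$, and let $z$ be given by
Proposition~\ref{prop:rigid}. Since heights determine the configuration, it suffices to
find an admissible $v$ at which the singular forms have the same signs as the corresponding
heights of $w$. If at most two forms are singular, such a $v$ exists because the forms are
pairwise linearly independent.

Otherwise $z\in\Gamma^2$, by \eqref{eq:singular}. The set of all $c_{z,v}$ is invariant
under shifts and under the mirror. After shifting $w$ and adding integers to $X$ and $Y$,
we may assume by \eqref{eq:equivariant} that $z=0$. The four signs are then read from
$X(0),Y(0),P(0),Q(0)\in\{0,-1\}$, where $0$ stands for $+$. Also $X(-1)=Y(-1)=-1$ and
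$X(1)=Y(1)=0$.
\begin{itemize}
\item Suppose that $X(0)=Y(0)=e$. Then $A(0)=-I(0)=e$, and \eqref{eq:carry} gives
$P(0)-2e\in\{0,1\}$. This forces $P(0)=e$, and by symmetry $Q(0)=e$. All four signs agree,
and we take $v=\pm(1,1)$.
\item Suppose that $X(0)\neq Y(0)$. Up to the mirror, $X(0)=0$ and $Y(0)=-1$. By
\eqref{eq:heights} and \eqref{eq:middle},
\[
Q(0)+1=r_1(0,1)\leq r_2(0,1)=P(0)+1.
\]
So the signs of $(P,Q)$ are $(+,+)$, $(+,-)$ or $(-,-)$. We take $v=(1,-s)$ with
$0<s<\alpha$, $\alpha<s<\beta$ or $s>\beta$, respectively.\qedhere
\end{itemize}
\end{proof}

Call a point \defn{generic} if no form is singular at it. Generic points define an
$R_n$-invariant set $\Gcal\subset\torus^2$. Its complement is a countable union of closed
segments, so $\Gcal$ is a dense $G_\delta$ set with $\lambda(\Gcal)=1$.

\begin{lemma}\label{lem:fibers}
Let $z\in\R^2$, and let $s$ be the number of forms that are singular at $z$.
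\begin{enumerate}[\rm(i)]
\item The fiber $\pi^{-1}(z)$ is the set of all $c_{z,v}$ with $v$ admissible. It equals
$\{c_z\}$ if $s=0$, and has $2s$ elements otherwise.
\item The map $z\mapsto c_z$ is continuous at every generic point.
\item The codings of generic points are dense in $\Omega_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The heights of $c_{z,v}$ found above show that $\pi(c_{z,v})=z$, so
Theorem~\ref{thm:structure} gives the fiber. By Lemma~\ref{lem:heights}, a configuration
in this fiber has only one system of heights in which $X$ and $Y$ have intercepts $x$ and
$y$. Hence $c_{z,v}=c_{z,v'}$ exactly when every singular form has the same sign at $v$ and
at $v'$. For $s\geq1$, the kernels of these forms cut the plane into $2s$ sectors.

(ii) Each floor in \eqref{eq:model} is constant near a generic point.

(iii) If $v$ is admissible, then $z+\eps v$ is generic for all but countably many $\eps$.
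\end{proof}

\section{The explicit factor map}\label{sec:factor}

\begin{THB}\StatementB\end{THB}

\begin{proof}
The map $\pi$ is equivariant by \eqref{eq:equivariant}, and onto because $\pi(c_z)=z$. If
we normalize $X(0)=0$, each $X(i)$ is a locally constant function of $w$. By
\eqref{eq:intercept}, the intercept $x$ is both a supremum and an infimum of continuous
functions of $w$, so it is continuous. The same holds for $y$. Thus $\pi$ is a factor map.

We now show that $\Phi_n=\pi$. Write $w=c_{z,v}$, choosing $z=(x,y)$ in its class modulo
$\Z^2$ so that $z+\eps v\in[0,1)^2$ for small $\eps>0$. Put $y_j=y+(j-1)\alpha$. There are
at most two $j$ for which $\beta x+y_j$ or $\alpha x+y_j$ is an integer. For all other $j$,
the definition of $\Lambda_n$ gives
\[
r_2(0,j)-r_1(0,j)=\floor{\beta x+y_j}-\floor{\alpha x+y_j}
=nx-\{\beta x+y_j\}+\{\alpha x+y_j\}.
\]
By Weyl's theorem, both fractional parts have mean $\frac12$. So the first coordinate of
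$\Phi_n(w)$ exists and equals $x$. By symmetry, the second equals $y$.

The action $R_n$ is free, so $\Omega_n$ is aperiodic. A nonempty closed invariant subset
$K\subseteq\Omega_n$ has a closed invariant image in $\torus^2$, which must be the whole
torus. By Lemma~\ref{lem:fibers}(i), $K$ contains $c_z$ for every generic $z$. By
Lemma~\ref{lem:fibers}(iii), $K=\Omega_n$.
\end{proof}

\section{The Markov partition and the isomorphism}\label{sec:iso}

\begin{THC}\StatementC\end{THC}

\begin{proof}
By Lemma~\ref{lem:fibers}(ii), $\Tile_n$ is constant near each generic point. So the sets
$U_\tau$ cover the dense set $\Gcal$, and $z\in D_m(c_z)$ for all $z\in\Gcal$ and all $m$.
Any $w\in\Omega_n$ agrees on $\{\|k\|\leq m\}$ with the coding of some generic $z$, and
then $z\in D_m(w)$. Hence $\Omega_n\subseteq\Xcal_{\Pcal_n,R_n}$.

Conversely, let $w\in\Xcal_{\Pcal_n,R_n}$ and choose any points $z_m\in D_m(w)$. Then
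$c_{z_m}\to w$, so $w\in\Omega_n$. Moreover, $z_m=\pi(c_{z_m})\to\pi(w)$. As the $z_m$ were
arbitrary, the nested sets $\overline{D_m(w)}$ shrink to the single point $\pi(w)$.
Finally, $\Omega_n$ is of finite type by definition.
\end{proof}

\begin{THD}\StatementD\end{THD}

\begin{proof}
Recall that $\Phi_n=\pi$.

(i) The rotation $R_n$ is equicontinuous. Let $\rho$ be a factor map from $\Omega_n$ onto
an equicontinuous system $(Z,S)$, and suppose that $\pi(w)=\pi(w')$. Choose $k_m\in\Z^2$
such that $R_n^{k_m}\pi(w)$ tends to a generic point $z$. Since $\pi^{-1}(z)=\{c_z\}$,
compactness shows that $\sigma^{k_m}w$ and $\sigma^{k_m}w'$ both tend to $c_z$. So the
distance between $S^{k_m}\rho(w)$ and $S^{k_m}\rho(w')$ tends to $0$, and equicontinuity
of the maps $S^{-k_m}$ gives $\rho(w)=\rho(w')$. Hence $\rho=\psi\circ\pi$ for a unique map
$\psi$. It is equivariant and onto, and it is continuous because $\pi$ is a quotient map.

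(ii) By Lemma~\ref{lem:fibers}(i), the points with one preimage are those of $\Gcal$, and
it remains to find the possible values of $s$. We have $s=1$ at $(0,\frac12)$ and $s=4$ at
$(0,0)$. By \eqref{eq:singular}, $s=3$ is impossible, and $s=2$ means that
$\beta x+y$ and $x+\beta y$ are in $\Gamma$ while $x\notin\Gamma$. In that case
\[
nx=(\beta x+y)-\alpha(x+\beta y)\in\Gamma,
\]
so $n\geq2$. Conversely, for $n\geq2$, the point $(x,y)=(1/n,-\alpha/n)$ satisfies
$\beta x+y=1$, $x+\beta y=0$ and $x\notin\Gamma$.

(iii) and (iv). By Lemma~\ref{lem:fibers}, $\pi$ restricts to an equivariant homeomorphism
$\pi^{-1}(\Gcal)\to\Gcal$, with inverse $c\colon z\mapsto c_z$. So $c_*\lambda$ is an
invariant probability measure. Any invariant probability measure $\nu$ projects to
$\lambda$. It therefore gives full measure to $\pi^{-1}(\Gcal)$ and equals $c_*\lambda$.
The same homeomorphism is the required isomorphism.
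\end{proof}

\begin{remark}\label{rem:four}\rm
The proof of \cite[Theorem~F(ii)]{Lab25b} asserts that fibers with more than two elements
occur only over the orbit of the origin. For $n\geq2$, the point
$z=(1/n,\alpha-\alpha/n)$ is a counterexample that can be checked directly. It is not in
that orbit, and the arguments of the three floors in $\Lambda_n(z)$ are $1-\alpha/n$, $1$
and $2$. Two boundary lines of $\Pcal_n$ thus cross at $z$, and the four labels $(0,0,1)$,
$(0,0,2)$, $(0,1,1)$ and $(0,1,2)$ all occur arbitrarily close to $z$.
\end{remark}

\section{Open questions}\label{sec:open}

Our argument uses the stripes of both directions, each family providing one carry relation.
The tile sets of \cite{KLM26} also have stripes in both directions.

\begin{mainquestion}
For which of these tile sets can the valid configurations be described by finitely many
height functions subject to carry relations?
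\end{mainquestion}

The minimal subshift of the Jeandel--Rao Wang shift studied in \cite{Lab21} also codes a
toral rotation, although the full Wang shift is larger.

\begin{mainquestion}
Is there a description of the Jeandel--Rao tilings by height functions that also accounts
for the configurations outside this subshift?
\end{mainquestion}

\end{document}
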